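\documentclass[10pt]{amsart}
\usepackage[a4paper,margin=1.19in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\m}{\mathfrak m}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\ceil}[1]{\lceil #1\rceil}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\dlog}{dlog}

\begin{document}
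\title[Liftability beyond $p^2$]{Liftability of globally $F$-regular varieties and their Cox rings beyond $p^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Frobenius split schemes lift modulo $p^2$. We construct liftings over the whole ring of Witt vectors for a class of singular ones, in every dimension and characteristic. Let $Y$ be a smooth projective globally $F$-regular variety with a simple normal crossing log Fano boundary, for instance a Frobenius split Fano manifold. We show that the pair lifts to $W(k)$ and that, on any lifting, every section of every line bundle lifts. Hence the Cox ring of $Y$ lifts to $W(k)$, and so does every variety reached from $Y$ by flips and contractions, whatever its singularities. The extension theorem also holds for singular globally $F$-regular varieties with a liftable log resolution of a log Fano boundary.
\end{abstract}

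\maketitle

\section{Introduction}

A Frobenius split scheme $X$ over a perfect field $k$ lifts to $W_2(k)$, with no assumption on its singularities. In \cite{Zda}, Zdanowicz exhibited such a lifting as a closed subscheme of $(X,W_2(\cO_X))$. Teichm\"uller representatives then lift all line bundles on $X$ and all their sections. The construction stops at $p^2$, and this raises two questions. The first was asked in \cite[1.7]{AZ}.

\begin{description}
\item[Question 1] Does a Frobenius split variety lift to $W(k)$?
\item[Question 2] If it does, do its linear systems lift as well? Do its Cox ring and its birational models lift?
\end{description}

Question 1 has a positive answer for normal projective surfaces \cite{BBKW} and for Fano threefolds with isolated complete intersection singularities \cite[Corollary F]{Kaw}. For smooth Fano varieties it follows from Petrov's vanishing theorem \cite{Pet}. In the two Fano cases the obstruction space is zero. The singularities produced by flips, and those of Cox rings, need not be complete intersections, and no such vanishing is available for them.

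Regarding Question 2, liftability is preserved by the minimal model program for threefolds when $p>5$. This is due to Hacon and Witaszek \cite{HW}, and is partly conditional on the existence of log resolutions. Over the complex numbers, de Fernex and Hacon \cite{dFH} showed that the Cox ring is flat in families of $\QQ$-factorial terminal Fano varieties. They rely on extension theorems of the same kind as Siu's invariance of plurigenera \cite{Siu}, which is false in positive and mixed characteristic \cite{Bri}.

We answer both questions for log smooth log Fano pairs, and hence Question 1 for all their birational contractions. There is no restriction on $p$ or on the dimension.

\begin{thm}\label{thm:intro}
Let $Y$ be a smooth projective globally $F$-regular variety over an algebraically closed field $k$ of characteristic $p>0$. Let $D$ be a simple normal crossing divisor and $\Gamma$ a $\QQ$-divisor supported on $D$, with coefficients in $[0,1)$, such that $-(K_Y+\Gamma)$ is ample.
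\begin{enumerate}[i)]
\item The pair $(Y,D)$ lifts to $W(k)$.
\item Let $(\wt Y,\wt D)$ be any lifting over a complete discrete valuation ring with residue field $k$. Then $\Pic(\wt Y)=\Pic(Y)$, and the restriction
\[
H^0(\wt Y,L)\longrightarrow H^0(Y,L)
\]
is surjective for every line bundle $L$.
\item Every multi-section ring of $Y$, in particular its Cox ring, has a flat graded lifting to $W(k)$.
\item Every rational contraction of $Y$ has a flat projective lifting to $W(k)$.
\end{enumerate}
This applies, with $D=0$, to every smooth Frobenius split Fano variety.
\end{thm}

Part i) follows from a logarithmic form of Petrov's theorem. The main assertion is ii), in which $L$ is arbitrary and $H^1(Y,L)$ may well be non-zero. It is a special case of Theorem \ref{thm:main}, where only a birational image $X$ of $Y$ is required to be globally $F$-regular, and $\Gamma$ may be negative along exceptional divisors. Parts iii) and iv) extend to that setting too (see Theorem \ref{thm:rings} and Corollary \ref{cor:models}).

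The proof does not use the minimal model program. From Bhatt's vanishing theorem \cite{Bha,BMP} we derive a criterion for lifting a section of an adjoint bundle (Proposition \ref{prop:extension}). It is a variant of the lifting theorems of \cite[Section 7]{BMP} and \cite{TY}. We use it in place of the Ohsawa--Takegoshi theorem in Siu's induction, arranged as in \cite{Pau,HM}. This lifts all powers of a section after a fixed ample twist (Proposition \ref{prop:powers}). To remove both the power and the twist, we apply that result to the products of a power of the given section with anticanonical sections supplied by global $F$-regularity. The linear system obtained in this way allows one more application of the criterion.

We do not settle Question 1 for all globally $F$-regular varieties, because our argument starts from a liftable log smooth pair.

\begin{description}
\item[Open question] Does every strongly $F$-regular singularity lift to $W(k)$?
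\end{description}

\subsection{Notation and basic definitions}

\subsubsection{Generalities}
The field $k$ is algebraically closed of characteristic $p>0$, and $q$ always stands for $p^e$. Varieties are integral, of dimension $n\ge1$. By $\Lambda$ we denote a complete discrete valuation ring with residue field $k$ and maximal ideal $\m=(\varpi)$. It may have mixed or equal characteristic. Line bundles are written additively, and their restrictions are denoted by the same letters. We abbreviate ``simple normal crossing'' to snc. The components of an snc divisor are smooth.

\subsubsection{Liftings}
Let $D=\sum D_i$ be an snc divisor on a smooth projective variety $Y$. A \emph{lifting} of $(Y,D)$ to $\Lambda$ is a smooth projective $\Lambda$-scheme $\wt Y$ with special fibre $Y$, together with relative effective Cartier divisors $\wt D_i$ restricting to the components $D_i$. All intersections of the $\wt D_i$ are then smooth over $\Lambda$. A $\QQ$-divisor $\Gamma$ supported on $D$ determines a $\QQ$-divisor $\wt\Gamma$ on $\wt Y$. We write $K$ for the relative canonical bundle. For $L\in\Pic(\wt Y)$, a section in $H^0(Y,L)$ \emph{lifts} if it comes from $H^0(\wt Y,L)$.

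\subsubsection{Section rings and contractions}
Weil divisors $L_1,\dots,L_r$ on a normal projective variety $X$ define the \emph{multi-section ring}
\[
R(X;L_1,\dots,L_r)=\bigoplus_{v\in\ZZ^r}H^0\Big(X,\sum v_iL_i\Big).
\]
If their classes form a basis of the class group modulo torsion, we call it a Cox ring. A normal projective variety $X''$ is a \emph{rational contraction} of $X$ if there are maps $X\dashrightarrow X'\xrightarrow{f}X''$ such that $X'$ is normal and projective, the first map is birational and its inverse contracts no divisor, and $f_*\cO_{X'}=\cO_{X''}$.

\subsection{Structure of the paper}
Section \ref{sec:prelim} collects the required facts on the Frobenius trace and on absolute integral closures. Section \ref{sec:adjoint} treats adjoint bundles on arbitrary smooth liftings. In Section \ref{sec:systems} we prove the main extension theorem, and in Section \ref{sec:witt} we deduce the statements on $W(k)$-liftability. The logarithmic vanishing theorem is proved in Appendix \ref{app}.

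\section{Preliminaries}\label{sec:prelim}

\subsection{The Frobenius trace and stable sections}

Let $Y$ be a smooth projective variety, $D$ a smooth divisor (possibly zero or disconnected), and $M$ a line bundle. The iterated Cartier operator $F^e_*\cO_Y(K_Y+D)\to\cO_Y(K_Y+D)$ induces
\[
\Tr^e\colon H^0(Y,K_Y+D+qM)\longrightarrow H^0(Y,K_Y+D+M).
\]
It satisfies $\Tr^e(s^qu)=s\Tr^e(u)$. It is Serre dual to the map $\alpha\mapsto\alpha^q$ from $H^n(Y,-D-M)$ to $H^n(Y,-D-qM)$.

\begin{defin}\label{def:stable}
Let $\Sigma$ be an effective $\QQ$-divisor. A section $\omega\in H^0(Y,K_Y+D+M)$ is \emph{$\Sigma$-stable} if, for every effective divisor $C$ sharing no component with $D$, there is an $e$ with
\[
\omega\in\Tr^e\big(H^0(Y,K_Y+D+qM-\ceil{q\Sigma}-C)\big).
\]
\end{defin}

The following fact is standard.

\begin{lemma}\label{lem:ample}
There is an ample line bundle $A_0$ on $Y$ such that, whenever $M-A_0$ is nef, every section of $K_Y+D+M$ is $0$-stable.
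\end{lemma}
\begin{proof}
Let $C$ be as in Definition \ref{def:stable}. We first check that
\begin{equation}\label{eq:local}
F^{e_0}_*\cO_Y(K_Y+D-C)\longrightarrow\cO_Y(K_Y+D)
\end{equation}
is surjective for $e_0\gg0$. At a closed point of $D$, choose coordinates with $D=\{x_1=0\}$. The expansion of a local equation $c$ of $C$ contains a monomial $x_2^{a_2}\cdots x_n^{a_n}$. If $p^{e_0}>a_i$ for all $i$, the form
\[
c\cdot\prod_{i\ge2}x_i^{p^{e_0}-1-a_i}\cdot\frac{dx_1}{x_1}\wedge dx_2\wedge\dots\wedge dx_n
\]
is sent to a generator. Points outside $D$ are treated in the same way, and quasi-compactness gives a common $e_0$. For $C=0$ we may take $e_0=1$. Let $\mathcal B$ be the kernel in that case.

By Fujita's vanishing theorem \cite{Fuj}, there is an ample $A_0$ with $H^1(Y,\mathcal B(A_0+P))=0$ for all nef $P$. If $M-A_0$ is nef, then so is $p^jM-A_0$ for all $j\ge0$. Hence $\Tr^e$ is surjective for all $e$. Now twist \eqref{eq:local} by $p^eM$. For $e\gg0$ it is surjective on global sections, by Serre vanishing. Composing with $\Tr^e$ proves the lemma.
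\end{proof}

\subsection{Globally $F$-regular pairs}\label{sec:gfr}

Let $X$ be a normal projective variety and $\Delta$ an effective $\QQ$-divisor. The pair $(X,\Delta)$ is \emph{globally $F$-regular} if, for every effective divisor $G$, the map $\cO_X\to F^e_*\cO_X(\ceil{(q-1)\Delta}+G)$ splits for some $e>0$. We call $X$ globally $F$-regular if $(X,0)$ is. A smooth Frobenius split Fano variety is globally $F$-regular \cite[Theorem 3.9]{SS}.

\begin{lemma}[{\cite[Theorem 4.3, Corollary 6.1]{SS}}]\label{lem:ss}
Let $X$ be a globally $F$-regular projective variety.
\begin{enumerate}[i)]
\item There is a $\Delta$ such that $(X,\Delta)$ is globally $F$-regular and $-(K_X+\Delta)$ is an ample $\QQ$-Cartier divisor.
\item If $(X,\Delta)$ is globally $F$-regular and $G$ is effective, then $(X,\Delta+\varepsilon G)$ is globally $F$-regular for small rational $\varepsilon>0$.
\end{enumerate}
\end{lemma}

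We shall express splittings through rational functions. Fix a rational top form $\eta\ne0$ and put $K_X=\dv\eta$. Define $T^e\colon k(X)\to k(X)$ by $\Tr^e(f\eta)=T^e(f)\eta$. By duality for the Frobenius morphism, a splitting as above gives a rational function $\varphi$ with
\begin{equation}\label{eq:phi}
T^e(\varphi)=1,\qquad \dv_X\varphi\ \ge\ (q-1)(K_X+\Delta)+G.
\end{equation}

\subsection{Absolute integral closures}

For an integral scheme $\mathcal Z$, let $\mathcal Z^+$ be its normalization in an algebraic closure of its function field. An integral closed subscheme of $\mathcal Z^+$ is an absolute integral closure of its image in $\mathcal Z$. For a $\Lambda$-scheme we put $H^i_\m(-)=H^i(R\Gamma_\m R\Gamma(-))$. There are exact sequences
\begin{equation}\label{eq:torsion}
H^i_\m(-)\longrightarrow H^i(-)\longrightarrow H^i(-)[1/\varpi].
\end{equation}

\begin{thm}[{\cite{Bha}, \cite[Theorem C]{BMP}}]\label{thm:bhatt}
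Let $\mathcal Z$ be an integral scheme, proper and flat over $\Lambda$. Let $N$ be a semiample line bundle which is big on the generic fibre. Then $H^i_\m(\mathcal Z^+,-N)=0$ for $i<\dim\mathcal Z$.
\end{thm}

\section{Lifting sections of adjoint bundles}\label{sec:adjoint}

In this section $(\wt Y,\wt D)$ is a lifting of $(Y,D)$ to $\Lambda$, and the components of $D$ are pairwise disjoint. We allow $D=0$. No splitting of Frobenius is assumed.

\subsection{A lifting criterion}

\begin{prop}\label{prop:extension}
Let $M\in\Pic(\wt Y)$ and $r\ge1$. Suppose that $rM|_Y\sim Z+P$, where $P$ is ample and $Z$ is an effective divisor sharing no component with $D$. Let $s_Z$ be the section defining $Z$. Suppose there is a base point free subspace $V\subset H^0(Y,P)$ such that all sections in $s_ZV\subset H^0(Y,rM)$ lift. Then every $(Z/r)$-stable section $\omega\in H^0(Y,K_Y+D+M)$ lifts to a section of $K+\wt D+M$.
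\end{prop}
\begin{proof}
Put $Q=H^n(\wt Y,-\wt D-M)$. Then $Q\otimes k=H^n(Y,-D-M)$. Relative Serre duality gives
\[
H^0(\wt Y,K+\wt D+M)=\Hom_\Lambda(Q,\Lambda),
\]
compatibly with reduction modulo $\varpi$. So $\omega$ lifts if and only if it annihilates the reduction of every torsion element of $Q$. Fix a torsion element $\wt\alpha$, with reduction $\alpha\in H^n(Y,-D-M)$.

\emph{Step 1: a semiample bundle.} Lift a basis of $s_ZV$, and let $\mathfrak b$ be the base ideal of these lifts. Then $\mathfrak b\cO_Y=\cO_Y(-Z)$. Let $\mathcal Y_0\to\wt Y$ be the blow-up of $\mathfrak b$, and write $\mathfrak b\cO_{\mathcal Y_0}=\cO(-\Phi)$. Since $\mathfrak b\cO_Y$ is invertible, the strict transform of $Y$ is isomorphic to $Y$. On it $\Phi$ restricts to $Z$.

Adjoin $r$-th roots of local equations of $\Phi$ and normalize. This gives a finite cover $\mathcal Y_1\to\mathcal Y_0$ on which $\Phi/r$ is a Cartier divisor. Put $N=M-\Phi/r$. The chosen sections generate $rN$, so $N$ is semiample. The morphism defined by $V$ is finite. Hence the morphism defined by these sections is quasi-finite over $Y\setminus Z$. The quasi-finite locus is open, and $Z$ contains no $D_i$. Therefore $N$ is big on the generic fibre of $\mathcal Y_1$, and on that of every prime divisor dominating some $\wt D_i$.

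\emph{Step 2: the class dies on a cover.} Let $Y^+\subset\mathcal Y_1^+$ be an integral closed subscheme dominating the strict transform of $Y$. For each $i$ choose an integral closed subscheme $D_i^+\subset Y^+$ dominating $D_i$. The map $\mathcal Y_1^+\to\wt Y$ is integral near the generic point of $D_i$. By going down, $D_i^+$ lies in an integral closed subscheme $\mathcal D_i^+\subset\mathcal Y_1^+$ dominating $\wt D_i$. The $\mathcal D_i^+$ are pairwise disjoint. If $\cI$ is the ideal of their union, we obtain an exact sequence
\[
0\longrightarrow\cI(-N)\longrightarrow\cO_{\mathcal Y_1^+}(-N)\longrightarrow\bigoplus_i\cO_{\mathcal D_i^+}(-N)\longrightarrow0.
\]
We have $\dim\mathcal Y_1=n+1$ and $\dim\wt D_i=n$. Theorem \ref{thm:bhatt} gives
\[
H^n_\m(\mathcal Y_1^+,-N)=0,\qquad H^{n-1}_\m(\mathcal D_i^+,-N)=0.
\]
Thus $H^n_\m(\cI(-N))=0$, and $H^n(\cI(-N))$ is torsion free by \eqref{eq:torsion}. The pull-back of $\cO(-\wt D-M)$ maps to $\cI(-N)$, and the induced map on $H^n$ kills $\wt\alpha$.

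Now restrict to $Y^+$, which is a limit of normal finite covers of $Y$. We find such a cover $g\colon Y'\to Y$ and prime divisors $D'_i$ over the $D_i$ with the following properties. The divisor $g^*Z/r$ is Cartier, and $\alpha$ maps to zero in
\[
H^n\big(Y',\cJ(-g^*M+g^*Z/r)\big),
\]
where $\cJ$ is the ideal of $\bigcup D_i'$.

\emph{Step 3: back to $Y$.} We claim that there are an effective divisor $C$, sharing no component with $D$, and an $\cO_Y$-linear map $\lambda\colon g_*\cO_{Y'}\to\cO_Y(C)$ such that
\[
\lambda(1)=1,\qquad\lambda(g_*\cJ)\subset\cO_Y(C-D).
\]
Let $S$ be the semilocal ring of $Y$ at the generic points of $D$, or the function field if $D=0$. The corresponding localization $S'$ of $g_*\cO_{Y'}$ is a free $S$-module. Choose linear retractions $k(D_i')\to k(D_i)$, and lift the composite $S'\to\prod k(D_i')\to\prod k(D_i)$ to a linear map $S'\to S$. It sends $1$ to a unit, by which we divide. The claim follows on taking $C$ large enough to bound the poles.

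Taking $q$-th powers in Step 2 shows that $\alpha^q$ maps to zero in $H^n(Y,(g_*\cJ)(-qM+\ceil{qZ/r}))$. Applying $\lambda$, we see that for every $e$
\[
\alpha^q=0\quad\text{in}\quad H^n\big(Y,-D-qM+\ceil{qZ/r}+C\big).
\]
By stability, $\omega=\Tr^e(u)$ for some $e$ and some $u$ in the dual of this space. Hence $\langle\omega,\alpha\rangle^q=\langle u,\alpha^q\rangle=0$.
\end{proof}

\subsection{Lifting powers of a section}

We now run Siu's induction. Fix an ample line bundle $A_1$ on $\wt Y$.

\begin{prop}\label{prop:siu}
Let $\Theta=\sum\theta_iD_i$ with $0\le\theta_i\le1$, and let $N\ge1$ be an integer such that $N\Theta$ is integral. Let $B$ be a globally generated line bundle on $\wt Y$, and put $L=N(K+\wt\Theta)+B$. Suppose that $0\ne s\in H^0(Y,L)$ vanishes identically on no component of $\Theta$. If $A$ is a sufficiently large multiple of $A_1$, then all sections in
\[
s^m\cdot H^0(Y,A)\subset H^0(Y,mL+A)
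\]
lift, for every $m\ge1$.
\end{prop}
\begin{proof}
For $1\le j\le N$ let $D^{(j)}$ be the sum of the $D_i$ with $N\theta_i\ge j$, so that $\sum_jD^{(j)}=N\Theta$. Put
\[
P_0=A+B,\qquad P_j=K+\wt D^{(j)}+P_{j-1}.
\]
Then $P_N=A+L$. Take $A$ so large that $A$ and all the $P_j$ are ample and globally generated, and that Lemma \ref{lem:ample} applies to $D^{(j)}$ and $P_{j-1}$ for each $j$. Consider the following statement.
\begin{quote}
$(*_{m,j})$\quad There is a base point free $V\subset H^0(Y,P_j)$ such that all sections in $s^mV\subset H^0(Y,mL+P_j)$ lift.
\end{quote}
The statement $(*_{0,0})$ holds because $P_0$ is globally generated on $\wt Y$.

Assume $(*_{m,j-1})$. Every $u\in H^0(Y,P_j)$ is $0$-stable. Since $\Tr^e(s^{mq}u')=s^m\Tr^e(u')$, the section $s^mu$ is $(m\dv s)$-stable. Apply Proposition \ref{prop:extension} with the divisor $D^{(j)}$ and with
\[
M=mL+P_{j-1},\qquad r=1,\qquad Z=m\dv s.
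\]
It shows that all of $s^mH^0(Y,P_j)$ lifts. In particular $(*_{m,j})$ holds.

For $j=N$ we find that $s^mH^0(Y,L+A)$ lifts, and hence so does its subspace $s^{m+1}H^0(Y,A)$. Multiplying by $H^0(\wt Y,B)$ gives $(*_{m+1,0})$, which closes the induction.
\end{proof}

\section{Liftability of linear systems}\label{sec:systems}

\subsection{Fano models}

\begin{defin}\label{def:model}
A \emph{Fano model} $(Y,D,\Gamma)$ of a normal projective variety $X$ consists of:
\begin{enumerate}[a)]
\item a birational morphism $\pi\colon Y\to X$ with $Y$ smooth and projective;
\item an snc divisor $D$ containing the sum $E$ of all $\pi$-exceptional prime divisors;
\item a $\QQ$-divisor $\Gamma$ supported on $D$, with coefficients less than $1$, such that $\pi_*\Gamma\ge0$ and $-(K_Y+\Gamma)$ is ample.
\end{enumerate}
\end{defin}

We write $\Gamma=\Gamma^+-\Gamma^-$, where $\Gamma^\pm$ are effective and have no common component. Thus $\Gamma^-$ is supported on $E$.

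\begin{example}
Let $(X,\Delta)$ be klt with $-(K_X+\Delta)$ ample. Let $\pi\colon(Y,D)\to(X,\Delta)$ be a log resolution, and suppose that $D$ supports an effective divisor $G$ with $-G$ relatively ample. For small $\varepsilon>0$, the formula $K_Y+\Gamma=\pi^*(K_X+\Delta)+\varepsilon G$ defines a Fano model.
\end{example}

\begin{lemma}\label{lem:disjoint}
Let $(Y,D,\Gamma)$ be a Fano model of $X$. By successively blowing up intersections of two components of the total transform of $D$, we can obtain a Fano model $(Y_1,D_1,\Gamma_1)$ in which the components of $\Gamma_1^+$ are pairwise disjoint. A lifting of $(Y,D)$ induces a lifting of $(Y_1,D_1)$.
\end{lemma}
\begin{proof}
Write $\Gamma=\sum\gamma_iD_i$. A divisor produced by such blow-ups is a monomial valuation along a stratum of $D$, with integer weights $w_i\ge0$. Its coefficient in the crepant pull-back of $\Gamma$ is $1-\sum w_i(1-\gamma_i)$. Only finitely many of these divisors have coefficient greater than $-1$. So after adding a small multiple of $D$ to $\Gamma$, we may assume that none of them, and no $D_i$, has coefficient zero.

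If two components with positive coefficients meet, blow up their intersection and take the crepant pull-back. If the new coefficient is positive, we have extracted one of finitely many valuations. Otherwise the number of meeting pairs of positive components has dropped. Hence the process stops.

Finally, add a small effective divisor which is exceptional over $Y$ and whose negative is ample over $Y$. This restores ampleness and changes no sign. All centres lift to smooth $\Lambda$-schemes, so the blow-ups lift too.
\end{proof}

\subsection{Powers of arbitrary sections}

In this subsection $(Y,D,\Gamma)$ is a Fano model in which the components of $\Gamma^+$ are disjoint, $(\wt Y,\wt D)$ is a lifting to $\Lambda$, and $A_1$ is ample on $\wt Y$. The $\QQ$-divisor $H=-(K+\wt\Gamma)$ is ample on $\wt Y$, because it is ample on $Y$.

\begin{prop}\label{prop:powers}
Let $L\in\Pic(\wt Y)$ and $0\ne s\in H^0(Y\setminus E,L)$. For all large $b$, and all large multiples $A$ of $A_1$, the sections in $s^mH^0(Y,A)$ lift to $H^0(\wt Y,m(L+b\wt E)+A)$ for every $m\ge1$.
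\end{prop}
\begin{proof}
After adding a multiple of $\wt E$ to $L$, we may assume that $s$ is regular on $Y$. Choose $N$ such that $N\Gamma$ is integral and $B=NH+L$ is globally generated. Then
\[
L+N\wt\Gamma^-\sim N(K+\wt\Gamma^+)+B.
\]
Regard $s$ as a section of this bundle. Let $G$ be the componentwise minimum of its divisor of zeros and $N\Gamma^+$, and put $\Theta=\Gamma^+-G/N$. Dividing $s$ by the equation of $G$ gives a section of $N(K_Y+\Theta)+B$ which vanishes identically on no component of $\Theta$.

Apply Proposition \ref{prop:siu} to this section and the support of $\Theta$. Since $G$ is supported on $D$, it lifts to a divisor $\wt G$. Multiply the resulting lifts by the $m$-th power of the equation of $\wt G$. This proves the statement for every $b$ with $bE\ge N\Gamma^-$.
\end{proof}

\subsection{The extension theorem}

\begin{thm}\label{thm:main}
Let $X$ be a globally $F$-regular projective variety with a Fano model $(Y,D,\Gamma)$, and let $(\wt Y,\wt D)$ be a lifting of $(Y,D)$ to $\Lambda$. Then for every $L\in\Pic(\wt Y)$ the restriction
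\[
H^0(\wt Y\setminus\wt E,L)\longrightarrow H^0(Y\setminus E,L)
\]
is surjective.
\end{thm}
\begin{proof}
The blow-ups of Lemma \ref{lem:disjoint} alter $\wt Y\setminus\wt E$ and $Y\setminus E$ only in codimension at least two. So we may assume that the components of $\Gamma^+$ are disjoint.

Choose a divisor on $Y$ representing $L$. Define both $K_X$ and $K_Y$ by one rational form $\eta$, as in Section \ref{sec:gfr}. Sections on $Y$ of integer combinations of $L$, $K$ and $\wt E$ are then rational functions. In this proof $\dv$ denotes the principal divisor of such a function. Fix $0\ne s\in H^0(Y\setminus E,L)$.

\emph{Step 1: an auxiliary linear system.} Take $\Delta$ as in Lemma \ref{lem:ss}\,i). It need not be related to $\Gamma$. Choose $N$ such that $H_X=-N(K_X+\Delta)$ is a very ample Cartier divisor, and let $h_1,\dots,h_l$ be a basis of $H^0(X,H_X)$. Since $\Delta\ge0$, we have
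\[
s^Nh_i\in H^0(Y\setminus E,N(L-K_Y)).
\]
Apply Proposition \ref{prop:powers} to $s$ and to these $l$ sections. We obtain an integer $b_1$ such that $L+b_1\wt E$ is pseudo-effective on the generic fibre. We also obtain $b$ and a very ample $A$ such that, for
\[
M=L-K+b\wt E,
\]
all sections in $(s^Nh_i)^mH^0(Y,A)$ lift to $H^0(\wt Y,mNM+A)$, for all $i$ and all $m\ge1$.

Enlarge $b$ so that $s\in H^0(Y,K_Y+M)$, that $s^Nh_i\in H^0(Y,NM)$, and that $\Gamma+(b-b_1)E\ge0$. The $h_i$ generate $\pi^*H_X$. Hence the fixed part of the linear system spanned by the $s^Nh_i$ is $N\Sigma$, where
\[
\Sigma=\dv s+M|_Y+\pi^*(K_X+\Delta).
\]
In particular $\Sigma\ge0$.

The relation
\[
M\sim_\QQ(L+b_1\wt E)+H+\big(\wt\Gamma+(b-b_1)\wt E\big)
\]
shows that $M$ is big on the generic fibre. So $r_0M-A$ has a non-zero section $t$ there, for some $r_0\ge1$. After scaling by a power of $\varpi$, the section $t$ is regular on $\wt Y$ and non-zero on $Y$. Let $Z_0$ be the divisor of zeros of $t|_Y$.

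Multiplying the lifts above by $t$, we see that for every $m\ge1$ the hypotheses of Proposition \ref{prop:extension} hold, with zero boundary, for
\[
r=mN+r_0,\qquad Z=mN\Sigma+Z_0,\qquad P=m\pi^*H_X+A,\qquad V=\sum_ih_i^m\,H^0(Y,A).
\]

\emph{Step 2: stability.} Choose an effective Cartier divisor $G$ on $X$ with $\pi^*G\ge Z_0$. By Lemma \ref{lem:ss}\,ii), the pair $(X,\Delta+\varepsilon G)$ is globally $F$-regular for some rational $\varepsilon>0$. The divisor $Z_0$ does not depend on $m$, so we may now fix $m$ with $1/r\le\varepsilon$. Then
\begin{equation}\label{eq:bound}
Z/r\le\Sigma+\varepsilon\pi^*G.
\end{equation}

We claim that $s\in H^0(Y,K_Y+M)$ is $(Z/r)$-stable. Let $C$ be an effective divisor on $Y$. Choose an effective Cartier divisor $G'$ on $X$ such that
\begin{equation}\label{eq:C}
K_Y-\pi^*(K_X+\Delta+\varepsilon G)+\pi^*G'\ge C.
\end{equation}
By \eqref{eq:phi}, there are $e$ and $\varphi$ with $T^e(\varphi)=1$ and
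\[
\dv_X\varphi\ge(q-1)(K_X+\Delta+\varepsilon G)+G'.
\]
Both sides are $\QQ$-Cartier, so the inequality pulls back to $Y$. The function $u=s^q\varphi$ satisfies $T^e(u)=s$. By \eqref{eq:bound} and \eqref{eq:C},
\begin{align*}
\dv u+K_Y+qM|_Y&\ \ge\ q(\Sigma+\varepsilon\pi^*G)+K_Y-\pi^*(K_X+\Delta+\varepsilon G)+\pi^*G'\\
&\ \ge\ qZ/r+C.
\end{align*}
The left-hand side is integral, so $u\in H^0(Y,K_Y+qM-\ceil{qZ/r}-C)$. This proves the claim.

By Proposition \ref{prop:extension}, the section $s$ lifts to a section of $K+M=L+b\wt E$.
\end{proof}

\section{$W(k)$-liftability}\label{sec:witt}

\subsection{Log smooth pairs}

We first give two situations in which the lifting required by Theorem \ref{thm:main} exists. Compare \cite[Section 3]{BBKW}.

\begin{prop}\label{prop:pair}
Let $(Y,D,\Gamma)$ be a Fano model with $\Gamma\ge0$. Suppose that $Y$ is Frobenius split, or that $\dim Y<p$ and $(Y,D)$ lifts to $W_2(k)$. Then $H^i(Y,\cO_Y)=0$ for $i>0$, and $(Y,D)$ lifts to $W(k)$.
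\end{prop}
\begin{proof}
For $H=-(K_Y+\Gamma)$ we have $-\ceil{H}=K_Y$. Corollary \ref{cor:vanishing} and Serre duality give $H^i(Y,\cO_Y)=0$ for $i>0$, and
\[
H^2(Y,T_Y(-\log D))\simeq H^{n-2}\big(Y,\Omega^1_Y(\log D)(K_Y)\big)^\vee=0.
\]
Thus the pair, together with an ample line bundle, lifts successively to every $W_m(k)$. Grothendieck's existence theorem algebraizes this formal lifting.
\end{proof}

\subsection{Section rings and birational models}

\begin{thm}\label{thm:rings}
Let $X$ be a globally $F$-regular projective variety with a Fano model $(Y,D,\Gamma)$. Suppose that $(Y,D)$ lifts to $\Lambda$ and that $H^2(Y,\cO_Y)=0$. For $\Lambda=W(k)$, this holds under the hypotheses of Proposition \ref{prop:pair}.

Then for every multi-section ring $R$ of $X$ there is a graded $\Lambda$-algebra $\wt R$, with finite free graded pieces, such that $\wt R\otimes k\simeq R$. If $R$ is finitely generated, then so is $\wt R$. The same statements hold for the subring given by any submonoid of degrees.
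\end{thm}
\begin{proof}
Let $R=R(X;L_1,\dots,L_r)$. Since $H^2(Y,\cO_Y)=0$, the strict transform of $L_i$ lifts to a line bundle $\wt L_i$ on $\wt Y$. Put $\wt L_v=\sum v_i\wt L_i$ and
\[
\wt R=\bigoplus_{v\in\ZZ^r}H^0(\wt Y\setminus\wt E,\wt L_v).
\]
The varieties $X$ and $Y\setminus E$ have the same prime divisors, so $R_v=H^0(Y\setminus E,\wt L_v)$. The kernel of $\wt R\to R$ is $\varpi\wt R$, and the map is surjective by Theorem \ref{thm:main}.

The module $\wt R_v$ is the union over $b$ of the finite free modules $H^0(\wt Y,\wt L_v+b\wt E)$. For large $b$ each of them reduces isomorphically onto the finite dimensional space $R_v$. By Nakayama's lemma the union is stationary, so $\wt R_v$ is finite and free. By the same lemma, applied in each degree, lifts of homogeneous generators of $R$ generate $\wt R$. These arguments apply equally to a submonoid of degrees.
\end{proof}

A finitely generated Cox ring of a $\QQ$-factorial globally $F$-regular variety is strongly $F$-regular \cite{GOST}. For the singularities arising from Theorem \ref{thm:rings}, the implication ``$F$-pure $\Rightarrow$ $W_2(k)$-liftable'' of \cite{Zda} therefore holds with $W(k)$ in place of $W_2(k)$.

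\begin{cor}\label{cor:models}
Under the hypotheses of Theorem \ref{thm:rings}, every rational contraction of $X$ has a flat projective lifting to $\Lambda$.
\end{cor}
\begin{proof}
Let $X\dashrightarrow X'\to X''$ be a rational contraction, and let $L'$ be the pull-back to $X'$ of an ample divisor on $X''$. The ring $R=\bigoplus_{m\ge0}H^0(X',mL')$ is finitely generated, and $\Proj R=X''$.

Let $L$ be the strict transform of $L'$ on $X$, plus $c$ times the sum of the divisors contracted by $X\dashrightarrow X'$. Then $H^0(X,mL)\subset R_m$. Equality holds for all $m$ once $c$ is large enough to accommodate a finite set of generators. Theorem \ref{thm:rings} now gives the lifting $\Proj\wt R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:intro}]
The triple $(Y,D,\Gamma)$ is a Fano model of $X=Y$, with $E=0$. Proposition \ref{prop:pair} gives i). It also gives $H^1(Y,\cO_Y)=H^2(Y,\cO_Y)=0$, whence $\Pic(\wt Y)=\Pic(Y)$. The rest of ii) is Theorem \ref{thm:main}. Parts iii) and iv) are Theorem \ref{thm:rings} and Corollary \ref{cor:models}.
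\end{proof}

The theorem also transfers information from characteristic zero to characteristic $p$.

\begin{cor}
In the situation of Theorem \ref{thm:intro}, let $Y_0$ be the geometric generic fibre of a lifting of $(Y,D)$ to $W(k)$. Then $\Pic(Y_0)=\Pic(Y)$, and $h^0(Y_0,L)=h^0(Y,L)$ for all $L$. In particular, the cone of effective divisors of $Y$ is rational polyhedral.
\end{cor}
\begin{proof}
Over any finite extension of $W(k)$ the lifting is regular, and its special fibre is an irreducible principal divisor. So it has the same Picard group as its generic fibre. The two equalities now follow from Theorem \ref{thm:intro}\,ii). The effective cone of the log Fano variety $Y_0$ is rational polyhedral by \cite[Corollary 1.3.2]{BCHM}.
\end{proof}

It is essential that the boundary lifts together with the variety.

\begin{example}
Let $Y$ be the Hirzebruch surface $\mathbb F_2$, which is toric and hence globally $F$-regular. Let $D$ be its negative section, so that $-(K_Y+\frac12D)$ is ample. On $\mathbb P^1_{W(k)}$, take the extension of $\cO(1)$ by $\cO(-1)$ whose class is $p^m$ times a generator, with $m\ge1$. Its projectivization is a lifting of $Y$ which agrees with the toric lifting modulo $p^m$. Its generic fibre is $\mathbb P^1\times\mathbb P^1$. The line bundle $\cO_Y(D)$ lifts, but its non-zero section does not.
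\end{example}

\appendix

\section{The logarithmic de Rham complex of a Frobenius split variety}\label{app}

For $D=0$ the next proposition is due to Petrov \cite{Pet}. It rests on the decomposition of the de Rham complex after Frobenius pull-back, also observed by Bhatt and by Vologodsky. A logarithmic theory is developed in \cite{IY}. We claim no novelty here, and include a short proof using a double complex in the style of \cite{OV}. Write $\Omega^j=\Omega^j_Y(\log D)$.

\begin{prop}\label{prop:decomposition}
Let $Y$ be a smooth Frobenius split variety and $D$ an snc divisor. Then $F_*\Omega^\bullet\simeq\bigoplus_j\Omega^j[-j]$ in the derived category of $\cO_Y$-modules.
\end{prop}
\begin{proof}
Let $\cO'\subset\cO_Y$ be the sheaf of $p$-th powers. Let $\Omega'^j$ be the $\cO'$-module corresponding to $\Omega^j$ under the isomorphism $\cO_Y\simeq\cO'$. We must decompose $\cK=\Omega^\bullet$ as a complex of $\cO'$-modules.

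Locally choose $x_1,\dots,x_n$, each a unit or an equation of a component of $D$, such that the forms $\xi_i=\dlog x_i$ are a basis of $\Omega^1$. Let $\xi_i'$ be the corresponding basis of $\Omega'^1$. By the logarithmic Cartier isomorphism \cite[7.2]{Katz}, the sheaf $\mathcal H^j(\cK)$ is free over $\cO'$ on the products of $j$ distinct $\xi_i$.

Let $\cP$ be the divided power envelope of the logarithmic diagonal \cite[Sections 5 and 6]{Kato}, with its two maps $p_1,p_2\colon\cO_Y\to\cP$. They agree on $\cO'$. Locally, as an algebra via $p_1$,
\[
\cP=\cO_Y\langle u_1-1,\dots,u_n-1\rangle,\qquad p_2(x_i)=u_i\,p_1(x_i).
\]
As a module via $p_2$, it carries an integrable logarithmic connection $\nabla=\sum\delta_i\otimes\xi_i$, where $\delta_i=u_i\,\partial/\partial u_i$. Its $p$-curvature is $\psi=\sum(\delta_i^p-\delta_i)\otimes\xi_i'$. Consider the differential graded algebra
\[
\cT=\big(\cP\otimes_{p_2}\Omega^\bullet\otimes_{\cO'}\Omega'^\bullet,\ \nabla+\psi\big).
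\]
Locally it is the Koszul complex of the $2n$ commuting derivations $\delta_i$ and $\delta_i^p-\delta_i$ of $\cP$.

The map $\psi$ kills $p_2(\cO_Y)$, and both $\nabla$ and $\psi$ kill $p_1(\cO_Y)$. So we have maps of differential graded algebras
\[
\cK\xrightarrow{\ p_2\ }\cT\xleftarrow{\ p_1\ }\bigoplus_j\cO_Y\otimes_{\cO'}\Omega'^j[-j].
\]
The second is a quasi-isomorphism. To see this, filter by the degree in $\Omega'^\bullet$ and apply the divided power Poincar\'e lemma.

The element $\ell_i=\sum_{m=1}^p(-1)^{m-1}(m-1)!\,(u_i-1)^{[m]}$ satisfies $\delta_i\ell_i=1$. Hence its differential is $\xi_i-\xi_i'$. It follows that, on cohomology, $p_1^{-1}p_2$ sends each product of the $\xi_i$ to the same product of the $\xi_i'$. Composing with a splitting $\cO_Y\to\cO'$ gives a quasi-isomorphism $\cK\to\bigoplus_j\Omega'^j[-j]$.
\end{proof}

\begin{cor}\label{cor:vanishing}
Let $D$ be an snc divisor on a smooth projective variety $Y$ of dimension $n$. Suppose that $Y$ is Frobenius split, or that $n<p$ and $(Y,D)$ lifts to $W_2(k)$. If $H$ is an ample $\QQ$-divisor whose fractional part is supported on $D$, then
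\[
H^i\big(Y,\Omega^j(-\ceil H)\big)=0\qquad\text{for }i+j<n.
\]
\end{cor}
\begin{proof}
We follow Hara \cite{Har}. The complex $F_*\Omega^\bullet$ decomposes, by Proposition \ref{prop:decomposition} or by \cite[4.2]{DI}. The divisor $p\ceil H-\ceil{pH}$ lies between $0$ and $(p-1)D$. Therefore the inclusion $\Omega^\bullet(-p\ceil H)\subset\Omega^\bullet(-\ceil{pH})$ is a quasi-isomorphism \cite[Lemma 3.3]{Har}. By the projection formula,
\[
\bigoplus_{i+j=m}H^i\big(Y,\Omega^j(-\ceil H)\big)\simeq\mathbb H^m\big(Y,\Omega^\bullet(-\ceil{pH})\big).
\]
So the assertion for $pH$ implies the assertion for $H$. It holds for $p^eH$ with $e\gg0$ by Serre duality and Serre vanishing, since the fractional part of $p^eH$ takes only finitely many values.
\end{proof}

\end{document}
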